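\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\lv}{\mf{l}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\MTM}{MTM}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

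\title{The rough structure of generalised Verma modules in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rough structure of the module induced from an arbitrary simple module over a Levi subalgebra of a complex semisimple Lie algebra. Mazorchuk and Stroppel solved this problem in type $A$. We prove a graded statement in all types: modulo the subquotients which the rough structure disregards, the layers of the Jantzen filtration are semisimple, and their multiplicities are given by Kazhdan--Lusztig polynomials and the action of simple Harish-Chandra bimodules. The inducing module need not be holonomic. The proof adapts the method of Eberhardt and Romanov for Whittaker modules. We compute a Jantzen filtration in category $\mc{O}$ using mixed twistor $\mc{D}$-modules, and transport it along a functor which respects canonical maps.
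\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
A generalised Verma module is a module induced from a simple module over a Levi subalgebra. This paper computes the multiplicities in its \emph{rough structure}, with no hypothesis on the simple module, the infinitesimal character, or the type of the Lie algebra.

Simple modules are not classified, and most of them lie beyond the reach of any theory of weights. Our starting point is the observation, made for Whittaker modules by Eberhardt--Romanov \cite{ER}, that a Jantzen filtration can be moved out of category $\mc{O}$ along any exact functor which respects deformed standard modules, deformed costandard modules, and the canonical map between them. We attach such a functor to every simple module. It is exact only modulo certain small modules, and these are precisely the ones that the rough structure ignores.

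\subsection{Generalised Verma modules}
\label{sec: gvm intro}
Let $\g$ be a complex semisimple Lie algebra and $\mf{p}=\lv\oplus\mf{u}$ a parabolic subalgebra. Put $U=U([\lv,\lv])$. For a simple $\lv$-module $S$, the module
\[
M(S)=U(\g)\otimes_{U(\mf{p})}S
\]
has a unique simple quotient $L(S)$, and all of its simple subquotients have the form $L(S')$. Set $d(S)=\GK(U/\Ann_U S)$. If $L(S')$ occurs in $M(S)$, then $d(S')\leq d(S)$. The \emph{rough structure} of $M(S)$ consists of the multiplicities
\[
[M(S):L(S')]\quad\text{for}\quad d(S')=d(S).
\]
The remaining subquotients can be badly behaved: $M(S)$ may have infinite length (Example \ref{ex: Stafford}).

When $S$ is a highest weight module, the multiplicities follow from the Kazhdan--Lusztig conjecture. They were computed for Whittaker modules by Mili\v{c}i\'c--Soergel \cite{MiS} and Backelin \cite{Bac}, and Khomenko--Mazorchuk \cite{KM} treated modules $S$ with minimal annihilator. Mazorchuk--Stroppel \cite{MS} determined the rough structure for arbitrary $S$ in type $A$. To our knowledge, the problem has remained open in the other types. Two things stand in the way.
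\begin{enumerate}
\item The argument in type $A$ rests on special features of cells in symmetric groups. In other types, two simple modules with the same annihilator can induce to modules with different rough structures (Example \ref{ex: B3}).
\item Simple modules need not be holonomic \cite{Sta}. In that case they carry neither a Hodge structure nor a twistor structure, and no decomposition theorem applies to them.
\end{enumerate}

\subsection{The main theorem}
Twisting $S$ by multiples of a dominant character of $\lv$ gives a Jantzen filtration of $M(S)$, whose layers we denote by $\gr^iM(S)$. We call a subquotient of $M(S)$ \emph{negligible} if each of its graded pieces $E$ satisfies $d(E)<d(S)$. The following result is stated in full as Theorem \ref{thm: main}.

\begin{theorem}
\label{thm: intro}
Let $S$ be any simple $\lv$-module.
\begin{enumerate}[label=(\roman*)]
\item (Semisimplicity) The Jantzen filtration of $M(S)$ is finite. Each layer $G$ has submodules $G''\subset G'$ such that $G''$ and $G/G'$ are negligible and $G'/G''$ is semisimple of finite length.
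\item (Multiplicities) For every simple $\lv$-module $S'$ with $d(S')=d(S)$,
\[
\sum_{i\geq0}[\gr^iM(S):L(S')]\,v^i=\sum_y m_{w,y}(v)\,[S_{y\lambda}:S'].
\]
\end{enumerate}
\end{theorem}

Here the weight $\lambda$ and the Weyl group element $w$ depend only on the annihilator of $S$ in $U(\lv)$, and $m_{w,y}$ is an explicit combination of Kazhdan--Lusztig polynomials. The $\lv$-module $S_{y\lambda}$ is semisimple, of length bounded in terms of the annihilator, and is obtained by tensoring $S$ with a simple Harish-Chandra bimodule. Setting $v=1$ gives the rough structure.

The examples in \S\ref{sec: examples} show that the form of the theorem cannot be improved. The layers themselves need not be semisimple, and the factors $[S_{y\lambda}:S']$ are not determined by the annihilator.

\subsection{The algebraic step}
Let $\Delta$ be a projective Verma module for $[\lv,\lv]$ with the infinitesimal character of $S$. In place of Backelin's functor, which is used in \cite{ER}, we work with
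\[
\Phi(E)=\mc{L}(\Delta,E)\otimes_U S,
\]
where $\mc{L}$ denotes the $\operatorname{ad}$-finite linear maps. Tensoring bimodules with $S$ is also the basic tool in \cite{MiS,KM,MS}. We show that, modulo negligible modules, $\Phi$ is exact on a suitable part of category $\mc{O}$, respects Jantzen filtrations, and preserves semisimplicity.

The last property is the delicate one. Losev \cite{Los} proved that the relevant bimodules form a semisimple category. We combine this with a count of socle lengths and with the growth arguments of Chen--Coulembier--Mazorchuk \cite{CCM}. For a fusion category acting on a \emph{finite} abelian category, preservation of semisimplicity is known \cite{LMS,CSZ,HS}. Our categories are not known in advance to be finite, so we give a direct proof. It borrows the use of a Perron--Frobenius element from \cite{KMMZ}. Related results for holonomic $S$ are in \cite{MMM}.

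\subsection{The geometric step}
It remains to understand the Jantzen filtration when $S$ is a highest weight module. Here we run the argument of Beilinson--Bernstein \cite{BB} on an orbit of the parabolic subgroup. As in \cite{ER}, the weights come from mixed twistor $\mc{D}$-modules, which lets us treat all complex infinitesimal characters at once. Shan \cite{Sha} used the Beilinson--Bernstein argument for parabolic Verma modules induced from finite-dimensional modules. The polynomials $m_{w,y}$ are a version of the transition coefficients for the hybrid bases of \cite{GH}; for their relation to parabolic induction in category $\mc{O}$, see \cite{MSr}.

\subsection{Structure of the paper}
\ 

\S\ref{sec: definitions}--\ref{sec: Jantzen}: We define negligible modules and the Jantzen filtration.

\S\ref{sec: HC}--\ref{sec: statement}: We recall Harish-Chandra bimodules and state the main theorem.

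\S\ref{sec: tensoring}--\ref{sec: transfer}: We establish the properties of $\Phi$.

\S\ref{sec: D-modules}: We compute the Jantzen layers for highest weight modules.

\S\ref{sec: proof}: We prove the main theorem and give two examples.

\section{Generalised Verma modules}

\subsection{Definitions}
\label{sec: definitions}
Fix Cartan and Borel subalgebras $\h\subset\mf{b}\subset\mf{p}$ with $\h\subset\lv$. Write $\lv=\mf{a}\oplus\mf{z}$, where $\mf{a}=[\lv,\lv]$ and $\mf{z}$ is the centre, so that $U=U(\mf{a})$. Let $\bar{\mf{p}}=\lv\oplus\bar{\mf{u}}$ be the opposite parabolic, $W_\lv\subset W$ the Weyl groups, and $\rho$ the half-sum of the positive roots of $\g$. The letter $V$ always denotes a finite-dimensional $\mf{a}$-module.

For $\nu\in\h^*$, let $M(\nu)$, $M^\vee(\nu)$ and $L(\nu)$ be the Verma, dual Verma and simple $\g$-modules of highest weight $\nu-\rho$. Let $L_\lv(\nu)$ be the simple $\lv$-module of highest weight $\nu-\rho$. A weight $\lambda$ is \emph{antidominant} if $\alpha^\vee(\lambda)\notin\Z_{>0}$ for all positive roots $\alpha$. For such $\lambda$, let $W^\lambda$ be the set of shortest representatives of $W/\mathrm{Stab}_W(\lambda)$.

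Let $h_0\in\mf{z}$ be the element on which all simple roots outside $\lv$ take the value $1$. A $\g$-module is \emph{graded} if it is the direct sum of its generalised $h_0$-eigenspaces. We call these its \emph{pieces}; they are $\lv$-modules.

For an $\mf{a}$-module $E$, put $d(E)=\GK(U/\Ann E)$. We use the following standard facts \cite{KL}, \cite[Kap.~8]{Jan}.
\begin{itemize}
\item For $0\to E'\to E\to E''\to0$ exact, $d(E)=\max(d(E'),d(E''))$. For finitely generated modules, the same holds for $\GK$.
\item On finitely generated modules with $\GK\leq m$, the Bernstein multiplicity $e_m$ is additive, takes values in $\Z_{\geq0}$, and vanishes exactly when $\GK<m$.
\item The functor $V\otimes-$ does not increase $d$ or $\GK$, and it multiplies $e_m$ by $\dim V$.
\item If $J$ is a primitive ideal, then finitely generated torsion $U/J$-modules and proper quotient rings of $U/J$ have smaller $\GK$ than $U/J$.
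\end{itemize}

From now on, fix a simple $\lv$-module $S$. The centre $\mf{z}$ acts on it by scalars, so it is simple over $\mf{a}$. Put $I=\Ann_US$ and $d=d(S)$.

\begin{definition}
An $\mf{a}$-module $E$ is \emph{negligible} if $d(E)<d$. A graded $\g$-module is \emph{negligible} if all of its pieces are. We write $M\approx M'$ if two graded $\g$-modules are isomorphic in the quotient by the Serre subcategory of negligible ones.
\end{definition}

For a simple module $L$, the multiplicity $[M:L]$ is the supremum, over finite filtrations of $M$, of the number of subquotients isomorphic to $L$. It is additive in $M$ \cite[\S2.1]{CCM}. If $L$ is not negligible, it therefore depends only on the class of $M$ under $\approx$.

\subsection{Standard and costandard modules}
\label{sec: standard}
Let $E$ be an $\lv$-module on which $h_0$ has a single generalised eigenvalue $c$. Let $\mf{u}$, respectively $\bar{\mf{u}}$, act on $E$ by zero, and set
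\[
M(E)=U(\g)\otimes_{U(\mf{p})}E,\qquad
M^\vee(E)=\text{the $h_0$-finite part of }\Hom_{U(\bar{\mf{p}})}(U(\g),E).
\]
We say that the piece with eigenvalue $c-k$ has \emph{degree} $k$. Writing $U(\mf{u})_k$ and $U(\bar{\mf{u}})_k$ for the eigenspaces of $\operatorname{ad}h_0$ with eigenvalues $k$ and $-k$, we have
\begin{equation}
\label{eq: pieces}
M(E)_k=U(\bar{\mf{u}})_k\otimes E,\qquad M^\vee(E)_k=U(\mf{u})_k^*\otimes E.
\end{equation}
If $M=\bigoplus_{k\geq0}M_k$ is graded, then Frobenius reciprocity gives unique maps
\begin{equation}
\label{eq: Frobenius}
M(M_0)\to M\to M^\vee(M_0)
\end{equation}
which are the identity in degree $0$. In particular, there is a unique homomorphism $\psi_E:M(E)\to M^\vee(E)$ which is the identity in degree $0$. Its image $L(E)$ is simple if $E$ is, and $L(L_\lv(\nu))=L(\nu)$.

\subsection{Deformed modules and the Jantzen filtration}
\label{sec: Jantzen}
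Fix a dominant integral weight $\gamma$ whose stabiliser in $W$ is $W_\lv$. It defines a character of $\lv$ which vanishes on $\mf{a}$. Let $A_n=\C[s]/s^n$, and let $E^{(n)}=E\otimes A_n$, where $x\in\lv$ acts by $x\otimes1+1\otimes\gamma(x)s$.

\begin{definition}
Put $M(E)^0=M(E)$. For $n\geq1$, let $M(E)^n$ be the image of $\ker\psi_{E^{(n)}}$ under the reduction map $M(E^{(n)})\to M(E)$. This decreasing filtration is the \emph{Jantzen filtration}. Its layers are $\gr^nM(E)=M(E)^n/M(E)^{n+1}$.
\end{definition}

We have $\gr^0M(E)=L(E)$. For $\mf{p}=\mf{b}$ and $\gamma=\rho$ we recover the usual Jantzen filtration of a Verma module.\footnote{The filtration in \cite{ER} is taken in the direction $\rho$, which moves the infinitesimal character of $\mf{a}$. An arbitrary simple module comes with no such deformation, so we use a central direction.}

\begin{lemma}
\label{lem: change}
If $E\to E'$ has negligible kernel and cokernel, then $M(E)^i\approx M(E')^i$ and $\gr^iM(E)\approx\gr^iM(E')$ for all $i$.
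\end{lemma}

\begin{proof}
By \eqref{eq: pieces}, the induced maps on $M(E^{(n)})$ and $M^\vee(E^{(n)})$ have negligible kernel and cokernel. The quotient functor is exact, so it preserves the kernels and images which define the filtration.
\end{proof}

\subsection{Harish-Chandra bimodules}
\label{sec: HC}
A \emph{Harish-Chandra bimodule} is a finitely generated $U$-bimodule on which the adjoint action of $\mf{a}$ is locally finite. We call it negligible if it is so as a left module. For $\mf{a}$-modules $E$ and $E'$, let $\mc{L}(E,E')$ be the bimodule of $\operatorname{ad}$-finite elements of $\Hom_\C(E,E')$. The following facts can be found in \cite{BG} and \cite[Kap.~6, 7, 10]{Jan}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A Harish-Chandra bimodule $X$ is finitely generated on each side. Its $\GK$ on either side equals that of $U$ modulo either annihilator. If $XJ=0$, then $X$ is a quotient of some $V\otimes U/J$, with the diagonal left action.
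\item\label{H2} A Harish-Chandra bimodule with a right infinitesimal character has finite length. The simple ones have primitive annihilators, and there are finitely many with given left and right infinitesimal characters.
\item\label{H3} Let $\Delta$ be a Verma module which is projective in $\mc{O}(\mf{a})$. The functor $\mc{L}(\Delta,-)$ is exact on $\mc{O}(\mf{a})$ and sends each simple module to a simple Harish-Chandra bimodule or to zero. Every simple Harish-Chandra bimodule whose right infinitesimal character is that of $\Delta$ arises in this way.
\end{enumerate}

The associated variety of a primitive ideal is the closure of a nilpotent orbit. Hence a result of Losev takes the following form.

\begin{theorem}[{\cite[Cor.~1.3.2]{Los}}]
\label{thm: Losev}
Let $J,J'$ be primitive ideals with $\GK U/J=\GK U/J'=d$. Every Harish-Chandra bimodule $X$ with $JX=XJ'=0$ is semisimple in the quotient by the negligible bimodules.
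\end{theorem}

\subsection{Statement of the main theorem}
\label{sec: statement}
Fix a projective Verma module $\Delta\in\mc{O}(\mf{a})$ with the infinitesimal character of $S$. Define
\[
\Phi(E)=\mc{L}(\Delta,E)\otimes_US,
\]
where $S$ is regarded as an $\mf{a}$-module. If $E$ is a module over $\lv$ or $\g$, then so is $\Phi(E)$, through the action on $E$. For $\nu\in\h^*$, set
\[
X_\nu=\mc{L}(\Delta,L_\lv(\nu)).
\]
The module $\Phi(L_\lv(\nu))=X_\nu\otimes_US$ is Noetherian by \ref{H1}. Let $S_\nu$ be its quotient by its largest negligible submodule.

The prime ring $U/I$ has finite length as a bimodule, so it has a smallest non-zero ideal $B_I$. By \ref{H3} we can choose $\mu\in\h^*$ such that $X_\mu\cong B_I$ and $\mf{z}$ acts on $L_\lv(\mu)$ as it does on $S$. Write
\[
\mu=w\lambda,\qquad\lambda\text{ antidominant},\quad w\in W^\lambda.
\]

Choose a regular antidominant weight $\lambda'$ which differs from $\lambda$ by an integral weight. For $x,y\in W$, let
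\[
q_{x,y}(v)=\sum_i[\gr^iM(x\lambda'):L(y\lambda')]\,v^i
\]
be the multiplicities in the usual Jantzen filtration. These are Kazhdan--Lusztig polynomials of the integral Weyl group of $\lambda$ \cite{BB,GJ,Soe,Kub}. Let $(\tilde q_{x,y})$ be the inverse of this unitriangular matrix, and define
\begin{equation}
\label{eq: m}
m_{w,y}(v)=\sum_{x\in W_\lv w}\tilde q_{w,x}(v)\,q_{x,y}(v)=\sum_im^i_{w,y}v^i.
\end{equation}
For integral $\lambda$, with $w_0$ the longest element of $W$, this reads
\[
m_{w,y}(v)=v^{\ell(w)-\ell(y)}\sum_{x\in W_\lv w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(v^{-2})\,P_{w_0x,w_0y}(v^{-2}).
\]

\begin{theorem}
\label{thm: main}
Let $S$ be a simple $\lv$-module.
\begin{enumerate}[label=(\roman*)]
\item Each $S_\nu$ is a finite direct sum of simple modules $S'$ with $d(S')=d$. It is non-zero if and only if $X_\nu$ has right annihilator $I$.
\item The Jantzen filtration of $M(S)$ is finite, and
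\[
\gr^iM(S)\approx\bigoplus_{y\in W^\lambda}L(S_{y\lambda})^{\oplus m^i_{w,y}}.
\]
\item If $S'$ is simple and $d(S')=d$, then
\[
\sum_i[\gr^iM(S):L(S')]\,v^i=\sum_{y\in W^\lambda}m_{w,y}(v)\,[S_{y\lambda}:S'].
\]
\end{enumerate}
\end{theorem}

\subsection{Tensoring a bimodule with a simple module}
\label{sec: tensoring}
We begin with exactness.

\begin{lemma}
\label{lem: Tor}
Let $R=U/J$, where $J$ is primitive and $\GK R=d$. Let $X$ be a Harish-Chandra bimodule with $XJ=0$, and $E$ a finitely generated $R$-module.
\begin{enumerate}[label=(\roman*)]
\item $X\otimes_RE$ is a quotient of some $V\otimes E$. It is negligible if $X$ or $E$ is.
\item $\Tor_1^R(X,E)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \ref{H1} and the fact that the left annihilator of $X$ kills $X\otimes_RE$.

For (ii), note that the right torsion submodule of $X$ is a negligible sub-bimodule, and that its left annihilator kills its $\Tor$ groups. So we may assume that $X\subset X\otimes_RQ$, where $Q$ is the Goldie quotient ring of $R$. Choose a surjection of bimodules $V\otimes R\to X$. As $Q$ is simple Artinian, the induced map $V\otimes Q\to X\otimes_RQ$ has a right $Q$-linear section $\sigma$.

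Let $y_1,\dots,y_r$ generate $\sigma(X)$ as a right $R$-module, and consider the left ideal
\[
K=\{a\in U\mid ay_i\in V\otimes R\text{ for all }i\}.
\]
Then $U/K$ embeds in $(V\otimes Z)^{\oplus r}$ for a finitely generated left submodule $Z\subset Q/R$. Since $Z$ is torsion, $\GK U/K<d$.

For $a\in K$, the map $x\mapsto a\sigma(x)$ is a right $R$-linear map $X\to V\otimes R$ which lifts left multiplication by $a$. Thus multiplication by $a$ on $X$ factors through a free right module, and $a$ kills $\Tor_1^R(X,E)$. The annihilator of this module therefore contains $K$.
\end{proof}

The next lemma is the source of semisimplicity.

\begin{lemma}
\label{lem: counting}
Let $\mc{K}$ be an $\mathbb{R}$-algebra with basis $Y_1,\dots,Y_p$ and structure constants $n_{ij}^k\in\Z_{\geq0}$, and put $t=\sum Y_i$. Suppose that there is $r=\sum r_iY_i$, with all $r_i>0$, such that $rt=tr=\alpha r$ for some $\alpha\in\mathbb{R}$.

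Let $\mc{B}$ be an abelian category whose objects have finite length. Let $F_1,\dots,F_p$ be exact endofunctors with $F_iF_j\cong\bigoplus_kF_k^{\oplus n_{ij}^k}$, and suppose that the identity functor is the direct sum of some of the $F_i$. Then every $F_i$ sends simple objects to semisimple objects.
\end{lemma}

\begin{proof}
Put $F=\bigoplus F_i$. Let $\sigma_i(E)$ be the length of the socle of $F_iE$. Let $\bar\sigma_i$ be the linear function on the Grothendieck group which agrees with $\sigma_i$ on simple objects. The function $\sigma_i$ is subadditive on short exact sequences, so $\sigma_i\leq\bar\sigma_i$. Put $\sigma=\sum r_i\sigma_i$ and $\bar\sigma=\sum r_i\bar\sigma_i$. The identity $rt=\alpha r$ gives $\sigma(FE)=\alpha\sigma(E)$.

Let $Z$ be simple, and expand
\[
\pi=\sum_ir_i[F_iZ]=\sum_{C\text{ simple}}\pi_C[C].
\]
All $\pi_C\geq0$, and $\pi_Z>0$. The identity $tr=\alpha r$ gives $F\pi=\alpha\pi$. Hence
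\[
\sum_C\pi_C\,\sigma(FC)=\alpha\bar\sigma(\pi)=\bar\sigma(F\pi)=\sum_C\pi_C\,\bar\sigma(FC).
\]
This forces $\sigma_i(FZ)=\bar\sigma_i(FZ)$ for every $i$. Summing over the $F_i$ which make up the identity functor, we find that $FZ$ has the same length as its socle.
\end{proof}

\begin{proposition}
\label{prop: semisimple}
Let $X$ be a simple Harish-Chandra bimodule with right annihilator $I$. The quotient of $X\otimes_US$ by its largest negligible submodule is a non-zero finite direct sum of simple modules $S'$ with $d(S')=d$. Its length is bounded in terms of $X$ alone.
\end{proposition}

\begin{proof}
Let $J$ be the left annihilator of $X$, let $\mc{P}=\{I,J\}$, and put $R=\prod_{K\in\mc{P}}U/K$.

\emph{Step 1: the fusion rules.} Let $\mc{C}$ be the category of Harish-Chandra $R$-bimodules modulo negligible ones. By Lemma \ref{lem: Tor}, the product $\otimes_R$ descends to $\mc{C}$. By Theorem \ref{thm: Losev} and \ref{H2}, $\mc{C}$ is semisimple with finitely many simple objects $Y_1,\dots,Y_p$, each represented by a simple bimodule. The unit is the sum of the simple objects $\mathbf{1}_K=U/K$. Let $\mc{K}$ be the real Grothendieck ring of $\mc{C}$.

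Let $Y$ be one of the $Y_i$, with left and right annihilators $(K,K')$, and let $Y^\vee$ be the bimodule of right $U/K'$-linear maps $Y\to U/K'$. By \ref{H1} it is a Harish-Chandra bimodule. It is non-zero, since $Y$ is finitely generated and torsion-free over the prime Noetherian ring $U/K'$. The image of the evaluation map $Y^\vee\otimes_RY\to U/K'$ is a non-zero ideal. Thus $\mathbf{1}_{K'}$ is a summand of $Y^\vee\otimes Y$ in $\mc{C}$. Symmetrically, $\mathbf{1}_K$ is a summand of $Y\otimes{}^\vee Y$, where ${}^\vee Y$ is the dual of $Y$ as a left module.

Using $X$, $X^\vee$ and the units, we see that every pair in $\mc{P}\times\mc{P}$ occurs as the annihilators of some $Y_i$. Given $i$ and $k$, choose a simple object $Z$ with the left annihilator of $Y_k$ and the right annihilator of $Y_i$. Then $Y_k$ is a summand of
\[
(Z\otimes Y_i^\vee)\otimes Y_i\otimes({}^\vee Z\otimes Y_k).
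\]
So for $t=\sum Y_i$, the operator $x\mapsto txt$ on $\mc{K}$ has a strictly positive matrix. Its Perron--Frobenius eigenspace is a line, spanned by a strictly positive vector $r$. Left and right multiplication by $t$ preserve this line, so $tr=\alpha r$ and $rt=\beta r$. Finally $\alpha r^2=rtr=\beta r^2$ and $r^2\neq0$, so $\alpha=\beta$.

\emph{Step 2: a category of finite length.} Let $m=\GK S$. Let $\mc{S}$ be the Serre subcategory of finitely generated $U$-modules generated by the negligible modules and those with $\GK<m$. It is stable under $V\otimes-$ and does not contain $S$. By adjunction,
\begin{equation}
\label{eq: no small}
\Hom(Z,V\otimes S)=0=\Hom(V\otimes S,Z)\qquad\text{for }Z\in\mc{S}.
\end{equation}
Let $\mc{B}$ be the category of finitely generated $R$-modules with $\GK\leq m$, modulo those in $\mc{S}$. The length of an object of $\mc{B}$ is at most its multiplicity $e_m$, and $S$ is simple in $\mc{B}$.

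By Lemma \ref{lem: Tor}, each $Y_i\otimes_R-$ induces an exact endofunctor $F_i$ of $\mc{B}$. By the same lemma, a bimodule map with negligible kernel and cokernel induces an isomorphism of functors on $\mc{B}$. So Lemma \ref{lem: counting} applies, and $X\otimes_US$ is semisimple in $\mc{B}$. It is non-zero in $\mc{B}$, because $S$ is a summand of $X^\vee\otimes X\otimes S$ there.

\emph{Step 3: back to modules.} Choose a non-zero finite-dimensional $\operatorname{ad}$-stable subspace $V^*\subset X^\vee$. Evaluation gives a non-zero bimodule map $X\to V\otimes U/I$, which is injective since $X$ is simple. By Lemma \ref{lem: Tor}, the induced map $X\otimes_US\to V\otimes S$ has negligible kernel. Let $E$ be its image.

The module $E$ is a submodule of $V\otimes S$ and a quotient of some $V'\otimes S$. By \eqref{eq: no small}, it has no non-zero submodule or quotient in $\mc{S}$. Hence $E$ is the quotient in the statement, and its endomorphisms in $\mc{B}$ are its endomorphisms as a module.

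Let $E'\subset E$ be a submodule. It is a direct summand in $\mc{B}$. The corresponding idempotent gives a decomposition of modules $E=E_1\oplus E_2$, where $E_1$ and $E'$ define the same subobject in $\mc{B}$. The projection of $E'$ to $E_2$ lies in $\mc{S}$, so it vanishes and $E'\subset E_1$. Then $E_1/E'$ is a quotient of $E$ lying in $\mc{S}$, so $E'=E_1$. Thus $E$ is semisimple.

Each simple summand $S'$ of $E$ is killed by $J$ and is not negligible, so $d(S')=d$. Moreover, $V^*\otimes S'$ surjects onto $S$, so $e_m(S')\geq e_m(S)/\dim V$. Hence $E$ has length at most $(\dim V)^2$.
\end{proof}

\subsection{Transport of the Jantzen filtration}
\label{sec: transfer}
Let $\mc{O}_I$ be the full subcategory of those $E\in\mc{O}(\mf{a})$ for which $\mc{L}(\Delta,E)I=0$. There is a natural isomorphism of bimodules $V\otimes\mc{L}(\Delta,E)\cong\mc{L}(\Delta,V\otimes E)$, and hence a natural isomorphism
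\begin{equation}
\label{eq: module functor}
V\otimes\Phi(E)\cong\Phi(V\otimes E).
\end{equation}
Together with \ref{H3}, the former shows that $\mc{O}_I$ is closed under subquotients, finite direct sums and $V\otimes-$.

Let $\mc{G}_I$ be the category of graded $\g$-modules whose pieces lie in $\mc{O}_I$. The functor $\Phi$ commutes with direct sums, so it can be computed piece by piece. By \ref{H3} and Lemma \ref{lem: Tor}(ii), it is an \emph{exact} functor from $\mc{G}_I$ to the category of graded $\g$-modules modulo negligible ones.

\begin{proposition}
\label{prop: transfer}
Let $E$ be an $\lv$-module as in \S\ref{sec: standard}.
\begin{enumerate}[label=(\roman*)]
\item There are natural isomorphisms $\Phi M(E)\cong M(\Phi E)$ and $\Phi M^\vee(E)\cong M^\vee(\Phi E)$, which identify $\Phi(\psi_E)$ with $\psi_{\Phi E}$.
\item If $E\in\mc{O}_I$, then $\Phi(M(E)^i)\approx M(\Phi E)^i$ and $\Phi(\gr^iM(E))\approx\gr^iM(\Phi E)$.
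\end{enumerate}
\end{proposition}

\begin{proof}
Both $\Phi M(E)$ and $\Phi M^\vee(E)$ are graded, with $\Phi E$ in degree $0$. So \eqref{eq: Frobenius} gives maps
\[
M(\Phi E)\to\Phi M(E)\quad\text{and}\quad\Phi M^\vee(E)\to M^\vee(\Phi E).
\]
In degree $k$, these are the isomorphism \eqref{eq: module functor} for $V=U(\bar{\mf{u}})_k$ and its inverse for $V=U(\mf{u})_k^*$. Their composite with $\Phi(\psi_E)$ is the identity in degree $0$, so it equals $\psi_{\Phi E}$. This proves (i).

Since $\gamma$ vanishes on $\mf{a}$, we have $\Phi(E^{(n)})=(\Phi E)^{(n)}$. By (i), $\Phi$ therefore takes the diagram
\[
M(E)\longleftarrow M(E^{(n)})\xrightarrow{\ \psi\ }M^\vee(E^{(n)})
\]
to the same diagram for $\Phi E$. If $E\in\mc{O}_I$, the diagram lies in $\mc{G}_I$, and (ii) follows from exactness.
\end{proof}

\section{\texorpdfstring{$\mc{D}$}{D}-modules}
\label{sec: D-modules}
In this section $\lambda$ is any antidominant weight, and $\lambda'$ is as in \S\ref{sec: statement}.

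\subsection{Preliminaries}
Let $G$ be the simply connected group of $\g$, and let $N\subset B\subset P$ be the subgroups corresponding to $[\mf{b},\mf{b}]\subset\mf{b}\subset\mf{p}$. For $x\in W$, let $\mc{M}_x$, $\mc{I}_x$ and $\mc{L}_x$ be the $!$-, $+$- and minimal extensions of the $N$-equivariant rank one $\mc{D}_\lambda$-connection on the Bruhat cell $BxB/B$.

We pull these modules back to $G$. There they become untwisted holonomic $\mc{D}_G$-modules, which depend only on $\lambda$ modulo integral weights. Let $\mc{A}$ be the Serre subcategory of holonomic $\mc{D}_G$-modules generated by the simple modules $\mc{L}_x$. Its objects descend to monodromic modules on $G/N$. For $\mc{F}\in\mc{A}$, let $\Gamma_\lambda(\mc{F})\subset\mc{F}(G)$ be the space of global sections on $G/N$ with generalised monodromy $\lambda$. It is a $\g$-module under left translation.

We use the following parts of localisation theory \cite[\S\S2--3]{BB}, \cite{Mil}.
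\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\Gamma_\lambda$ is exact on $\mc{A}$, with $\Gamma_\lambda(\mc{M}_x)=M(x\lambda)$ and $\Gamma_\lambda(\mc{I}_x)=M^\vee(x\lambda)$.
\item\label{L2} $\Gamma_\lambda(\mc{L}_x)$ is $L(x\lambda)$ if $x\in W^\lambda$, and is zero otherwise.
\item\label{L3} $\mc{L}_x$ is a quotient of $\mc{M}_x$ and a submodule of $\mc{I}_x$. The classes $[\mc{M}_x]=[\mc{I}_x]$ are unitriangular in the $[\mc{L}_y]$ with respect to the Bruhat order.
\end{enumerate}

\subsection{A geometric Jantzen filtration}
Let $f$ be a regular function on a smooth variety $Y$, and let $j$ be the inclusion of $\{f\neq0\}$. The functors $j_!$ and $j_+$ are exact on holonomic modules. For a holonomic module $\mc{F}$ on $Y$, put $\mc{F}^{(n)}=j^*\mc{F}\otimes A_nf^s$, and consider the canonical map
\[
\can_n:j_!\mc{F}^{(n)}\to j_+\mc{F}^{(n)}.
\]
The \emph{geometric Jantzen filtration} of $j_!j^*\mc{F}$ is defined as follows \cite[\S4]{BB}: $J^0=j_!j^*\mc{F}$, and for $n\geq1$, $J^n$ is the image of $\ker\can_n$ under reduction modulo $s$.

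Now take $Y=G$, fix $w\in W$, and put $Q=PwB$. This is the union of the cells $BxB$ with $x\in W_\lv w$. Let $v_\gamma$ be a highest weight vector in the simple $G$-module of highest weight $\gamma$. Let $\xi$ be a non-zero functional on this module which kills all weight spaces except that of weight $w^{-1}\gamma$. Define
\[
f(g)=\xi(g^{-1}v_\gamma).
\]
Then $f$ has weight $\gamma$ under left translation, and it is nowhere zero on $Q$. If $PyB\subset\overline{Q}\setminus Q$ and $g\in PyB$, then every weight occurring in $g^{-1}v_\gamma$ is at least $y^{-1}\gamma>w^{-1}\gamma$. So $f$ vanishes on $\overline{Q}\setminus Q$. For $BxB\subset\overline{Q}$, it follows that
\begin{equation}
\label{eq: truncation}
j_!j^*\mc{M}_x=\begin{cases}\mc{M}_x&x\in W_\lv w,\\0&\text{otherwise,}\end{cases}
\qquad
j_+j^*\mc{I}_x=\begin{cases}\mc{I}_x&x\in W_\lv w,\\0&\text{otherwise.}\end{cases}
\end{equation}

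\subsection{Comparison with the algebraic filtration}

\begin{lemma}
\label{lem: undeformed}
Let $w\in W^\lambda$ and $E=L_\lv(w\lambda)$. Then $\Gamma_\lambda(j_!j^*\mc{L}_w)\cong M(E)$ and $\Gamma_\lambda(j_+j^*\mc{L}_w)\cong M^\vee(E)$.
\end{lemma}

\begin{proof}
By \ref{L3} and \eqref{eq: truncation}, $K=\Gamma_\lambda(j_!j^*\mc{L}_w)$ is a quotient of $M(w\lambda)$, and its character is a combination of the $\ch M(x\lambda)$ with $x\in W_\lv w$. All these weights $x\lambda$ agree on $h_0$. Hence $\ch K=\ch U(\bar{\mf{u}})\cdot\ch K_0$, and the surjection $M(K_0)\to K$ is an isomorphism.

Suppose that the highest weight $\lv$-module $K_0$ is not simple. Then it has a composition factor $L_\lv(\nu)$ with $\nu\in W_\lv w\lambda$ and $\nu\neq w\lambda$. So $L(\nu)$ is a composition factor of $K$. By \ref{L2} it comes from a composition factor $\mc{L}_y$ of the kernel of $j_!j^*\mc{L}_w\to\mc{L}_w$. Thus $\nu=y\lambda$ and $PyB\subset\overline{Q}\setminus Q$.

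Write $w\lambda=xy\lambda$ with $x\in W_\lv$. Then $\Gamma_\lambda(\mc{M}_{xy})=M(w\lambda)$, so $\mc{L}_w$ is a composition factor of $\mc{M}_{xy}$, again by \ref{L2}. This is impossible, since $\mc{M}_{xy}$ is supported on the closed set $\overline{Q}\setminus Q$. Hence $K_0=E$.

By \ref{L3} and \eqref{eq: truncation}, $K'=\Gamma_\lambda(j_+j^*\mc{L}_w)$ is a submodule of $M^\vee(w\lambda)$ with the same character as $K$. In particular, $K'_0\cong E$. The map $K'\to M^\vee(E)$ of \eqref{eq: Frobenius} is non-zero on the simple socle of $K'$, so it is injective. It is surjective by comparison of characters.
\end{proof}

\begin{proposition}
\label{prop: comparison}
Let $w\in W^\lambda$ and $E=L_\lv(w\lambda)$. The functor $\Gamma_\lambda$ takes the geometric Jantzen filtration of $j_!j^*\mc{L}_w$ to the Jantzen filtration of $M(E)$.
\end{proposition}

\begin{proof}
The modules $j_!\mc{L}_w^{(n)}$ and $j_+\mc{L}_w^{(n)}$ are iterated extensions of $j_!j^*\mc{L}_w$ and $j_+j^*\mc{L}_w$, so they lie in $\mc{A}$. Let $K_!$ and $K_+$ be their images under $\Gamma_\lambda$. By exactness, these are free over $A_n$. By Lemma \ref{lem: undeformed}, they reduce modulo $s$ to $M(E)$ and $M^\vee(E)$.

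We first determine the action of $h\in\h$ by left translation. The operator $\operatorname{ad}h$ is diagonalisable on $\mc{D}(G)$. Each $\mc{L}_x(G)$ is generated by an $h$-eigenvector, namely a highest weight vector of $\Gamma_{\lambda'}(\mc{L}_x)$. So $h$ is diagonalisable on $\mc{L}_x(G)$. It follows that $h$ is locally finite on the sections of any object of $\mc{A}$, and that its nilpotent part is an endomorphism of $\mc{D}_G$-modules.

On $\mc{L}_w^{(n)}$ this nilpotent part is $\gamma(h)s$, because $f$ has weight $\gamma$. An endomorphism of a $!$- or $+$-extension is determined by its restriction to the open set. Hence $h-\gamma(h)s$ is diagonalisable on $K_!$ and $K_+$.

Twist the degree $0$ piece of $K_!$ by the character $-s\gamma$ of $\lv$. The result lies in $\mc{O}(\lv)$, is free over $A_n$, and reduces to $E$. As $E$ has no self-extensions in $\mc{O}(\lv)$, it is $E\otimes A_n$. Thus $(K_!)_0\cong E^{(n)}$.

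Modulo $s$, the map $\can_n:K_!\to K_+$ has image $\Gamma_\lambda(\mc{L}_w)\neq0$. So it is an isomorphism in degree $0$, and we use it to identify $(K_+)_0$ with $E^{(n)}$. Now \eqref{eq: Frobenius} gives
\[
M(E^{(n)})\to K_!\xrightarrow{\ \can_n\ }K_+\to M^\vee(E^{(n)}).
\]
The outer maps are maps of free $A_n$-modules which are isomorphisms modulo $s$, so they are isomorphisms. The composite is the identity in degree $0$, so it is $\psi_{E^{(n)}}$. The proposition follows from the exactness of $\Gamma_\lambda$.
\end{proof}

\subsection{Weights}
We need the following facts about mixed twistor $\mc{D}$-modules, due to Sabbah and Mochizuki \cite{Sab,Moc11,Moc15}. They are collected in \cite[\S4.1]{ER}. For a smooth variety $Y$ there is an abelian category $\MTM(Y)$ with an exact functor $\Upsilon$ to holonomic $\mc{D}_Y$-modules, and the following hold.
\begin{enumerate}[label=(T\arabic*)]
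\item\label{T1} Each object has a finite weight filtration $W_\bullet$ with $\gr^W_k$ pure of weight $k$. Morphisms are strict for it.
\item\label{T2} $\Upsilon$ sends pure objects to semisimple modules. Every semisimple holonomic module comes from a pure object of weight $0$.
\item\label{T3} For a regular function $f$, the functor $j_!j^*$ lifts to an exact endofunctor of $\MTM(Y)$, as does its map to the identity.
\item\label{T4} If $\underline{\mc{F}}$ is pure of weight $k$, then $\Upsilon(W_{k-i}\,j_!j^*\underline{\mc{F}})$ is the term $J^i$ of the geometric Jantzen filtration of $j_!j^*\Upsilon(\underline{\mc{F}})$.
\end{enumerate}
Property \ref{T4} is the twistor form of Gabber's theorem that the monodromy and weight filtrations agree \cite[\S5.1]{BB}.

\begin{theorem}
\label{thm: category O}
For $w\in W^\lambda$, the Jantzen filtration of $M(L_\lv(w\lambda))$ is finite, and
\[
\gr^iM(L_\lv(w\lambda))\cong\bigoplus_{y\in W^\lambda}L(y\lambda)^{\oplus m^i_{w,y}}.
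\]
\end{theorem}

\begin{proof}
Finiteness and semisimplicity follow from Proposition \ref{prop: comparison}, \ref{T1}, \ref{T2} and \ref{T4}.

To find the multiplicities, let $\mc{H}$ be the free $\Z[v^{\pm1}]$-module on the classes $[\mc{L}_y]$ with $ByB\subset\overline{Q}$. If $\Upsilon(\underline{\mc{F}})$ lies in $\mc{A}$ and is supported on $\overline{Q}$, put
\[
\cl(\underline{\mc{F}})=\sum_k[\Upsilon(\gr^W_k\underline{\mc{F}})]\,v^{-k}\in\mc{H}.
\]
This is additive by \ref{T1}. Define a $\Z[v^{\pm1}]$-linear operator $\Theta$ on $\mc{H}$ by
\[
\Theta[\mc{L}_y]=\sum_i[\gr^i_J\,j_!j^*\mc{L}_y]\,v^i.
\]
The identity $\cl(j_!j^*\underline{\mc{F}})=\Theta\cl(\underline{\mc{F}})$ holds for pure objects by \ref{T4}. By exactness it holds for all $\underline{\mc{F}}$ as above.

Next, fix $x$ with $BxB\subset\overline{Q}$, and apply the constructions of this section with $(\mf{b},\rho,\lambda',x)$ in place of $(\mf{p},\gamma,\lambda,w)$. Starting from a weight $0$ lift of $\mc{L}_x$, we obtain a lift $\underline{\mc{M}}_x$ of $\mc{M}_x$. By Proposition \ref{prop: comparison} and \ref{T4},
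\[
\cl(\underline{\mc{M}}_x)=\sum_yq_{x,y}[\mc{L}_y].
\]
By \eqref{eq: truncation} and \ref{T3}, $\Theta$ fixes $\cl(\underline{\mc{M}}_x)$ if $x\in W_\lv w$, and kills it otherwise. Applying $\Theta$ to $[\mc{L}_w]=\sum_x\tilde q_{w,x}\cl(\underline{\mc{M}}_x)$ gives
\[
\Theta[\mc{L}_w]=\sum_ym_{w,y}[\mc{L}_y].
\]
The theorem now follows from \ref{L2} and Proposition \ref{prop: comparison}.
\end{proof}

\section{Proof of the main theorem}
\label{sec: proof}

\subsection{From highest weight modules to arbitrary simple modules}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(i) The bimodule $X_\nu$ is simple or zero. If $X_\nu I\neq0$, then $X_\nu I=X_\nu$, and so $X_\nu\otimes_US=0$. If the right annihilator of $X_\nu$ properly contains $I$, then $X_\nu$ is negligible by \ref{H1}, and so $S_\nu=0$. The remaining case is Proposition \ref{prop: semisimple}.

(ii) Put $E=L_\lv(w\lambda)$. Since $\mc{L}(\Delta,E)\cong B_I$, we have $E\in\mc{O}_I$. The multiplication map
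\[
\Phi(E)\cong B_I\otimes_US\to S
\]
is a surjection of $\lv$-modules. Its kernel is a quotient of $\Tor_1^{U/I}((U/I)/B_I,S)$, so it is negligible. Lemma \ref{lem: change} and Proposition \ref{prop: transfer} now give
\[
M(S)^i\approx\Phi(M(E)^i),\qquad\gr^iM(S)\approx\Phi(\gr^iM(E)).
\]
In particular, $M(S)^i$ is negligible for large $i$. By \eqref{eq: pieces} and \eqref{eq: no small}, it is then zero.

By Theorem \ref{thm: category O}, $\gr^iM(E)$ is the direct sum of the modules $L(y\lambda)^{\oplus m^i_{w,y}}$. If $L(y\lambda)$ occurs, then its top piece $L_\lv(y\lambda)$ is a subquotient of a piece of $M(E)$, so it lies in $\mc{O}_I$. Applying Proposition \ref{prop: transfer}(ii) and Lemma \ref{lem: change} to the zeroth layer, we obtain
\[
\Phi(L(y\lambda))\approx L\bigl(\Phi(L_\lv(y\lambda))\bigr)\approx L(S_{y\lambda}).
\]
This proves (ii).

(iii) By (i), $L(S_{y\lambda})$ is the direct sum of the simple modules $L(S')$, each taken $[S_{y\lambda}:S']$ times. None of them is negligible, so (iii) follows from (ii).
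\end{proof}

The direct sum in (ii) has no non-zero negligible submodule or quotient. An isomorphism onto it in the quotient category is therefore represented by a surjection from a submodule $G'\subset\gr^iM(S)$, where both the kernel and $\gr^iM(S)/G'$ are negligible. This gives Theorem \ref{thm: intro}.

\begin{remark}(The full structure)
If no $V\otimes S$ has a non-zero negligible subquotient, then the Jantzen layers of $M(S)$ are semisimple and Theorem \ref{thm: main} gives all composition factors. This applies, for instance, to every simple $S$ whose infinitesimal character has no integral roots in $\mf{a}$, since all the primitive ideals involved are then minimal.
\end{remark}

\subsection{Two examples}
\label{sec: examples}

\begin{example}(The layers need not be semisimple)
\label{ex: Stafford}
For $\mf{a}=\mf{sl}_2\oplus\mf{sl}_2$, Stafford \cite[Thm.~4.1]{Sta} found a simple module $S$ for which some $V\otimes S$ has infinite length. Every simple $V$ is a summand of a tensor product of two-dimensional modules. After changing $S$ and possibly exchanging the factors, we may therefore assume that $V$ is the natural module of the first factor. The Casimir element $\Omega$ of $\mf{a}$ satisfies a polynomial equation on $V\otimes S$, so one of its eigenspaces $Z$ has infinite length.

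Take $\g=\mf{sl}_3\oplus\mf{sl}_2$ and $\mf{p}$ with $\bar{\mf{u}}\cong V$. The Casimir element of $\g$ acts on $M(S)$ by a scalar. Comparing it with $\Omega$ shows that the $\mf{u}$-invariants in $M(S)_1=V\otimes S$ form an eigenspace of $\Omega$. The eigenvalue is a non-constant affine function of the scalar by which $h_0$ acts on $S$. Choose this scalar so that the eigenspace is $Z$.

Each $\mf{a}$-submodule of $Z$ is then the degree $1$ piece of the $\g$-submodule it generates, so $M(S)$ has infinite length. As $M(S)$ is Noetherian and its Jantzen filtration is finite, some layer is not semisimple.
\end{example}

\begin{example}(The annihilator is not enough)
\label{ex: B3}
Let $\g$ be of type $B_3$, with $W_\lv=\langle s_2,s_3\rangle$ of type $B_2$. Abbreviate $L_\lv(s_is_j\cdots\rho)$ to $[ij\cdots]$, and $L_\lv(\rho)$ to $[\,]$. The modules $S^1=[2]$ and $S^2=[32]$ have the same annihilator, and for both we may take $L_\lv(\mu)=[2]$. For $S^1$, every non-zero $S^1_\nu$ is the simple module $L_\lv(\nu)$.

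Let $\theta$ be the wall-crossing functor for $s_2$. The composition factors of $\theta[2]$ are $[2],[2],[\,],[23]$, and those of $\theta[32]$ are $[32],[32],[3],[323]$. The functor $\Phi$ attached to $S^2$ commutes with translation functors. It therefore sends $[23]$ to $[3]\oplus[323]$ modulo negligible modules. Put $y=s_2s_3s_1s_2$. Since $L_\lv(y\rho)$ is obtained from $[23]$ by a translation equivalence, $S^2_{y\rho}$ has length $2$. Moreover,
\[
[M(S^1):L(y\rho)]=\bigl(P_{s_2,y}-P_{s_2s_3,y}-P_{s_3s_2,y}+P_{s_2s_3s_2,y}\bigr)(1)=2-1-1+1=1.
\]
By Theorem \ref{thm: main}(i), $S^1_\nu$ and $S^2_\nu$ are non-zero for the same $\nu$. So $M(S^2)$ has strictly more non-negligible composition factors than $M(S^1)$.
\end{example}

\end{document}
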